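# Phase Flips on Unique Sink Orientations Mix Exponentially Slowly

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a unique sink orientation (USO) of the $n$-cube, the edges of each dimension split into *phases*, and reversing any set of phases of one dimension gives another USO. Schurr used this to define a Markov chain converging to the uniform distribution on USOs. Its speed of convergence has been open since 2004. We prove that the chain needs $2^{\Omega(n)}$ steps to mix, although any two USOs are at most $2n$ steps apart. The bound holds for every chain with uniform stationary distribution whose steps flip unions of phases, arbitrary matchings, or arbitrary sets of up to $2^{\gamma n}$ edges, for a constant $\gamma>0$. We also answer two further questions of Borzechowski and Weber. The flip graph is Hamiltonian, and all phases can be computed in randomized time $2^n\,\mathrm{poly}(n)$ instead of $3^n\,\mathrm{poly}(n)$.

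## 1 Introduction

A *unique sink orientation* (USO) directs the edges of the $n$-dimensional hypercube so that each non-empty face has exactly one sink. Such orientations first appeared in work of Stickney and Watson [12] on linear complementarity problems. Szabó and Welzl [13] later made them a subject of their own. Their number is $2^{\Theta(2^n\log n)}$ [8], a tiny fraction of all orientations, so a random USO cannot be obtained efficiently by rejection sampling.

The standard approach to sampling is due to Schurr [10]. He partitioned the edges of each dimension into *phases* and showed that a set of edges of one dimension can be reversed, keeping the USO property, exactly when it is a union of phases. These moves define a *flip graph* of diameter at most $2n$. They also define the *phase flip chain*: choose a dimension uniformly at random, and flip each of its phases independently with probability $1/2$. The chain converges to the uniform distribution.

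Borzechowski and Weber [2] studied the structure of phases and gave an algorithm that finds them with $O(3^n)$ vertex comparisons. They name the mixing rate of the chain as the main open question in the area; see also [1]. They also ask whether other operations would allow efficient sampling, whether phases can be computed faster, and whether the flip graph is Hamiltonian.

### 1.1 Results

The small diameter of the flip graph suggests that $\mathrm{poly}(n)$ steps might suffice. Our main result, proved in Section 3, shows that they do not.

**Theorem 1.** *Let $\gamma=10^{-6}$ and let $n$ be sufficiently large. Consider any Markov chain on the $n$-dimensional USOs for which the uniform distribution is stationary. Suppose that each step flips either a union of phases of the current USO or a set of at most $2^{\gamma n}$ edges. Then the mixing time exceeds $2^{n/40}$. In particular, this holds for the phase flip chain.*

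The phases flipped in one step may belong to different dimensions. A matching can be flipped exactly when it is a union of phases [2], so the theorem also covers chains that flip arbitrary matchings. To our knowledge, no superpolynomial lower bound in $n$ was known. The bound is for a worst-case starting state, and we have not optimized the constants. It does not rule out mixing in $2^{O(n)}$ steps, which would be polynomial in the size of a USO.

For the proof, we project the $n$-cube onto a fixed $16$-dimensional *frame*, built from Mackey's counterexample [7] to Keller's conjecture. The edges that the projection does not collapse are grouped into $O(n)$ *walls*. We consider the USOs in which every wall is oriented uniformly. A phase flip can leave this set only by flipping part of a wall, and three facts make this unlikely.

1. No large face projects to a single vertex. This forces each vertex to follow the directions of the walls in all but $O(\log n)$ dimensions.
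2. Mackey's orientation has no flippable edge. This puts each wall edge in phase with exponentially many others.
3. The edges outside the walls are random enough to join these large pieces.

The projection is a block substitution in the style of Lagarias and Shor [5], as adapted to USOs in [1]. The third step uses a version of the finite-energy property from percolation theory [9].

In Section 4 we reduce the cost of a step of the chain to nearly the size of its input. The previous bounds for recognizing USOs [3] and for computing phases [2] were $3^n\,\mathrm{poly}(n)$.

**Theorem 2.** *Given the table of an orientation of the $n$-cube, a randomized algorithm decides with $O(n2^n)$ operations whether it is a USO. If so, it computes all phases with $O(n^4 2^n)$ operations. The operations are on $O(n)$-bit words and in a field of order $2^{O(n)}$, and the error probability is at most $2^{-n}$.*

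Section 5 contains a short proof of the following.

**Theorem 3.** *For every $n\ge2$, the flip graph has a Hamiltonian cycle.*

## 2 Preliminaries

### 2.1 Hypercubes and Unique Sink Orientations

The cube $Q_n$ has vertex set $\{0,1\}^n$. We write $v\ominus i$ for $v$ with coordinate $i$ changed, and extend this notation to edges, faces and sets of coordinates. The edge $\{v,v\ominus i\}$ is the *$i$-edge at $v$*. The $i$-edges $e$ and $e\ominus j$, for $j\neq i$, are *neighbors*. Logarithms are to base 2.

As in [1], we describe an orientation by *direction vectors*. We set $u(v)_i=1$ if the $i$-edge at $v$ points to the facet with $i$-th coordinate $1$, and $u(v)_i=0$ otherwise. A dimension $i$ *separates* $v$ and $w$ if $v_i\ne w_i$ and $u(v)_i=u(w)_i$.

**Lemma 4** (Szabó–Welzl [13])**.** *An orientation is a USO if and only if any two distinct vertices are separated by some dimension.*

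We also use a standard fact about subgraphs of the cube. It follows by induction, splitting along the dimension of any edge of the subgraph.

**Fact 5.** *A non-empty subgraph of a hypercube with minimum degree at least $d$ has at least $2^d$ vertices.*

### 2.2 Phases

Two $i$-edges of a USO are *in direct phase* if an endpoint of one and an endpoint of the other are separated by $i$ and by no other dimension. The *$i$-phases* are the classes of the equivalence relation this generates on the $i$-edges. All edges of a phase have the same direction.

**Lemma 6** (Schurr [10]; see also [2])**.** *Flipping a set of $i$-edges of a USO gives a USO if and only if the set is a union of $i$-phases. Such a flip does not change the $i$-phases. An edge $\{v,w\}$ is a phase by itself if and only if $u(v)=u(w)$.*

An edge of the last kind is called *flippable*. Considering the vertices $v$ and $v\ominus a\ominus c$ gives a simple source of direct phases.

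**Observation 7** (Square rule)**.** *If $u(v)_c\neq u(v\ominus a)_c$ in a USO, then the $a$-edges at $v$ and at $v\ominus c$ are in direct phase.*

The next statement is Mackey's theorem, translated by Schurr's correspondence between USOs and periodic cube tilings, which is proved in [1].

**Theorem 8** (Mackey [7])**.** *There is an $8$-dimensional USO without a flippable edge.*

### 2.3 Boxes

The following is a Boolean form of the same correspondence. For $J\subseteq[n]$, the *box* of a vertex $v$ is
$$B_J(v)=\{x\in\{0,1\}^{J\times\{0,1\}} : x_{j,u(v)_j}=v_j\text{ for all }j\in J\}.$$
It contains a $2^{-|J|}$ fraction of all points $x$.

**Observation 9.** *The boxes $B_J(v)$ and $B_J(w)$ are disjoint if and only if a dimension in $J$ separates $v$ and $w$. Otherwise their intersection is a $2^{-h}$ fraction of each, where $h$ counts the $j\in J$ with $u(v)_j\ne u(w)_j$. Hence a face spanned by $J$ is a USO if and only if the boxes of its vertices partition $\{0,1\}^{J\times\{0,1\}}$.*

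### 2.4 Mixing Time

The *mixing time* of a chain is the least $T$ such that, from every starting state, the distribution after $T$ steps is within total variation distance $1/4$ of the uniform one. See [6] for background.

## 3 A Bottleneck in the Flip Graph

Throughout this section, $n$ is sufficiently large and $\Omega$ is the set of all $n$-dimensional USOs. We will derive Theorem 1 from the following statement.

**Proposition 10.** *There are sets $\mathcal E\subseteq\mathcal C\subseteq\Omega$ with $0<|\mathcal C|\le0.51|\Omega|$ and $|\mathcal E|\le2^{-n/37}|\mathcal C|$ that have the following property. If a USO arises from some $O\in\mathcal C\setminus\mathcal E$ by flipping a union of phases of $O$, or by flipping at most $2^{\gamma n}$ edges, then it lies in $\mathcal C$.*

### 3.1 The Frame

We label the edges of $Q_{16}$, using different labels for different dimensions. Write $\lambda_i(b)$ for the label of the $i$-edge at $b$. By analogy with USOs, dimension $i$ *separates* $b$ and $b'$ if $b_i\ne b'_i$ and $\lambda_i(b)=\lambda_i(b')$. Two $i$-edges are *linked* if an endpoint of one and an endpoint of the other are separated by $i$ only.

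**Lemma 11.** *There is a labeling of $Q_{16}$ with the following properties.*

- **(L1)** *Any two distinct vertices are separated by some dimension.*
- **(L2)** *For each edge $\{b,b\ominus i\}$, there are at least two dimensions $k$ with $\lambda_k(b)\ne\lambda_k(b\ominus i)$.*
- **(L3)** *Any two edges with the same label are joined by a sequence of edges in which consecutive ones are linked.*

*Proof.* Let $u$ be the direction map of the USO from Theorem 8. For $b\in\{0,1\}^{16}$, define $p(b)\in\{0,1\}^8$ by $p(b)_j=b_j\oplus b_{j+8}$. For $j\in[8]$ and $i\in\{j,j+8\}$, put $\lambda_i(b)=(i,u(p(b))_j)$. This value is the same at both ends of an $i$-edge.

Let $b\ne b'$. If $p(b)=p(b')$, every coordinate in which $b$ and $b'$ differ separates them. Otherwise some $j$ separates $p(b)$ and $p(b')$, and then $j$ or $j+8$ separates $b$ and $b'$. This gives (L1).

The map $p$ sends each edge to an edge that is not flippable. So some entry $k$ of $u$ changes along it, and both $\lambda_k$ and $\lambda_{k+8}$ change. This gives (L2).

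Now suppose that some label, of dimension $i$, violates (L3). Split it into one new label for each connected component of the linking relation. This preserves (L2). It also preserves (L1), because two vertices separated by $i$ only have linked $i$-edges. The number of labels grows with each split, so repeating this ends with a labeling that satisfies (L3). ∎

We fix such a labeled cube and call it the *frame*. Note that the dimensions $k$ in (L2) differ from $i$.

### 3.2 A Pseudorandom Cut

Given $f:\{0,1\}^r\to\{0,1\}$, call an edge of $Q_r$ *cut* if $f$ differs at its endpoints, and *free* otherwise.

**Lemma 12.** *For all sufficiently large $r$, there is a function $f:\{0,1\}^r\to\{0,1\}$ with the following properties.*

- **(F1)** *Every vertex has at least $0.45r$ cut edges. Over all vertices, the set of dimensions of these edges takes at most $2r^5$ values.*
- **(F2)** *The function $f$ is not constant on any face of dimension $\lceil3\log r\rceil$.*
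- **(F3)** *For every face $\Phi$ of dimension at most $4$ and every map $\varphi$ from its vertices to $\{0,1\}$, there is a dimension $c$ not spanned by $\Phi$ with $f(v\ominus c)=\varphi(v)$ for all $v\in\Phi$.*

*Proof.* Choose $s$ with $r^5\le2^s\le2r^5$. Greedily choose $h_1,\dots,h_r\in\mathbb F_2^s$ so that any six of them are linearly independent. This is possible because each new vector must avoid fewer than $r^5$ sums of at most five earlier ones. Put $h(v)=\sum_cv_ch_c$. Distinct vertices at distance at most six have distinct values of $h$.

Let $f=g\circ h$, where $g:\mathbb F_2^s\to\{0,1\}$ is uniformly random. The values of $f$ at given offsets from $v$ depend only on $h(v)$. This proves the second part of (F1). It also means that union bounds over vertices need only $2r^5$ terms.

The number of cut edges at a vertex is binomial with parameters $r$ and $1/2$. By Hoeffding's inequality, (F1) fails with probability at most $2r^5e^{-r/200}$.

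Let $t=\lceil3\log r\rceil$. In a face of dimension $t$, the $\binom t2$ vertices at distance two from a fixed vertex receive independent values. So (F2) fails with probability at most $2r^5\cdot r^t\cdot2^{1-\binom t2}=o(1)$.

In (F3), the vertices of all the faces $\Phi\ominus c$ are pairwise at distance at most six, so they receive independent values. So (F3) fails with probability at most $2r^5\cdot(r+1)^4\cdot2^{16}(1-2^{-16})^{r-4}=o(1)$. ∎

The *type* of a cut $a$-edge is the value of $f$ at its endpoint with $a$-th coordinate $0$.

**Lemma 13.** *Let $f$ be as in Lemma 12, and let $a\in[r]$.*

- **(a)** *Each of $f^{-1}(0)$ and $f^{-1}(1)$ induces a non-empty connected subgraph.*
- **(b)** *The cut $a$-edges of each type form a non-empty set that is connected under the neighbor relation.*
- **(c)** *There are a vertex $z$ and dimensions $c,c'$ such that, on the $3$-face through $z$ spanned by $a,c,c'$, the function $f$ vanishes exactly at*
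$$z,\qquad z\ominus a,\qquad z\ominus c,\qquad z\ominus a\ominus c'.$$

*Proof.* For (a) consider all vertices, and for (b) all $a$-edges. In both cases these objects form a hypercube under the neighbor relation. Call an object *suitable* if $f$ takes the prescribed values on it.

By (F3), every object has a suitable neighbor. Two suitable objects at distance at most three lie in a face $\Phi$ of $Q_r$ of dimension at most four. By (F3), there is a $c$ such that all objects in $\Phi\ominus c$ are suitable. So the two are connected through suitable objects.

Given any two suitable objects, take a path between them and replace each inner member by a suitable neighbor. Consecutive members are now at distance at most three. This proves (a) and (b).

For (c), apply (F3) three times. First find an $a$-edge $\{z,z\ominus a\}$ on which $f$ vanishes. Then apply (F3) to this edge to find $c$. Finally, apply it to the resulting $2$-face to find $c'$. ∎

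### 3.3 Walls and Backgrounds

Partition $[n]$ into *blocks* $A_1,\dots,A_{16}$ of sizes $\lfloor n/16\rfloor$ or $\lceil n/16\rceil$. For each block, fix a function $f_j:\{0,1\}^{A_j}\to\{0,1\}$ as in Lemma 12. Write $v^j$ for the restriction of a vertex $v$ to $A_j$, and project $v$ to the frame vertex
$$\bar v=(f_1(v^1),\dots,f_{16}(v^{16})).$$

An edge of $Q_n$ is *free* if its endpoints have the same projection, and *cut* otherwise. For $a\in A_i$, whether the $a$-edge at $v$ is cut depends only on $v^i$. If it is cut, it lies over an $i$-edge of the frame.

**Definition 14.** For $a\in A_i$ and a label $\ell$ of dimension $i$, the *wall* $W(a,\ell)$ is the set of cut $a$-edges that lie over frame edges with label $\ell$. A *background* $\chi$ assigns a direction $\chi(a,\ell)\in\{0,1\}$ to each wall. Let $\mathcal C_\chi$ be the set of USOs in which every edge of every wall has the direction assigned by $\chi$. Let $\mathcal C=\bigcup_\chi\mathcal C_\chi$.

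By Lemma 13, no wall is empty, so this union is disjoint.

A background gives a direction to the free edges as well. For $a\in A_i$, put
$$\chi_v(a)=\chi(a,\lambda_i(\bar v)).$$
This value is the same at both ends of an $a$-edge. Call the $a$-edge at $v$ *deviant* if $u(v)_a\ne\chi_v(a)$. A USO lies in $\mathcal C_\chi$ exactly when all its deviant edges are free. Let $\Delta(v)$ be the set of dimensions of the deviant edges at $v$, and put $\tau=16\lceil3\log n\rceil$.

**Lemma 15.** *The following hold for every $O\in\mathcal C_\chi$.*

- **(a)** *The projection is constant on the face through $v$ spanned by $\Delta(v)$. In particular, $|\Delta(v)|\le\tau$.*
- **(b)** *If $\bar v\ne\bar w$, then a dimension outside $\Delta(v)\cup\Delta(w)$ separates $v$ and $w$.*
- **(c)** *A phase that contains a deviant edge contains only deviant edges.*

*Moreover, all sets $\mathcal C_\chi$ are non-empty and have the same size.*

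*Proof.* (a) Suppose not. Let $Z\subseteq\Delta(v)$ be minimal such that $w=v\ominus Z$ has $\bar w\ne\bar v$. By minimality, $Z$ lies in one block $A_i$, and so $\bar w=\bar v\ominus i$.

For each $c\in Z$, minimality also shows that $w\ominus c$ projects to $\bar v$. Hence the $c$-edge at $w$ belongs to the wall $W(c,\lambda_i(\bar v))$. This gives $u(w)_c=\chi_v(c)\ne u(v)_c$. No dimension separates $v$ and $w$, contradicting Lemma 4.

The bound on $|\Delta(v)|$ now follows by applying (F2) in each block.

(b) By (L1), some $i$ separates $\bar v$ and $\bar w$ in the frame. In $\{0,1\}^{A_i}$, consider the face through $v^i$ spanned by $\Delta(v)\cap A_i$ and the face through $w^i$ spanned by $\Delta(w)\cap A_i$. By (a), $f_i$ is constant on each. The two values differ, so the faces are disjoint.

Hence some $c\in A_i$ outside $\Delta(v)\cup\Delta(w)$ has $v_c\ne w_c$. Since $\lambda_i(\bar v)=\lambda_i(\bar w)$, we have
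$$u(v)_c=\chi_v(c)=\chi_w(c)=u(w)_c.$$

(c) Suppose that only $c$ separates $v$ and $w$, and that $c\in\Delta(v)$. By (b), $\bar v=\bar w$. Thus $\chi_v=\chi_w$, and $u(v)_c=u(w)_c$ gives $c\in\Delta(w)$.

For the last claim, keep the set of deviant edges of $O$ and replace $\chi$ by another background. If $\bar v=\bar w$, then $c$ separates $v$ and $w$ exactly when $v_c\ne w_c$ and $c$ lies in both or neither of $\Delta(v),\Delta(w)$. This does not depend on the background. If $\bar v\ne\bar w$, the dimension found in (b) separates them for every background. So the result is a USO, and we obtain bijections between the sets $\mathcal C_\chi$. The same argument shows that the orientation with no deviant edges is a USO. ∎

We next show that the direction of a free edge is never nearly determined by the other edges of its dimension. Put
$$K=(2n+1)^{2\tau}+1=2^{O(\log^2n)}.$$

**Lemma 16.** *Let $O$ be uniformly random in $\mathcal C_\chi$, and let $g$ be a free $c$-edge. Let $C\ni c$ be a set of dimensions such that, for each $c'\in C\setminus\{c\}$, the $c'$-edges at both ends of $g$ are cut. Condition on the directions of all edges other than $g$ whose dimension is in $C$. Then each direction of $g$ has probability at least $1/K$.*

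*Proof.* We define a map from $\mathcal C_\chi$ to itself. As long as an endpoint of $g$ has a deviant edge other than $g$, take the first such edge in a fixed order and flip its current phase.

By Lemma 15(c), such a flip changes only deviant edges, and it makes them non-deviant. So we stay in $\mathcal C_\chi$. By Lemma 15(a), we stop after at most $2\tau$ flips. None of these flips is in a dimension of $C$, because cut edges are never deviant.

The two ends of $g$ have the same projection, so they now have the same direction vector. By Lemma 6, we can flip $g$. Since $g$ is free, the result is in $\mathcal C_\chi$.

This map reverses $g$ and keeps all other edges with dimension in $C$. Given its output and the list of pairs (endpoint, dimension) that it used, we can undo the flips in reverse order by Lemma 6. There are at most $(2n+1)^{2\tau}=K-1$ such lists. So, under the conditioning, each direction of $g$ is at most $K-1$ times as likely as the other. ∎

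### 3.4 Spread Backgrounds

Put $\delta=10^{-5}n$. For distinct labels $\ell,\ell'$ of the same dimension $k$, let
$$D(\ell,\ell')=\{c\in A_k:\chi(c,\ell)\ne\chi(c,\ell')\}.$$
We call $\chi$ *spread* if, for all such $k,\ell,\ell'$ and all $y\in\{0,1\}^{A_k}$, at least $\delta$ of the cut edges at $y$ have their dimension in $D(\ell,\ell')$.

**Lemma 17.** *All but a $2^{-n/36}$ fraction of the backgrounds are spread.*

*Proof.* Choose $\chi$ uniformly at random, and fix $k,\ell,\ell',y$. By (F1), the vertex $y$ has at least $0.0281n$ cut edges. Their dimensions belong to $D(\ell,\ell')$ independently, each with probability $1/2$.

The probability that fewer than $\delta$ of them do is at most
$$2^{-0.0281n}\sum_{j\le\delta}\binom nj\le2^{-0.0279n}.$$
Here we used that the binary entropy of $10^{-5}$ is less than $0.0002$. The frame has constant size, so by (F1) there are only $O(n^5)$ distinct events to consider. Since $0.0279>1/36$, the lemma follows. ∎

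A spread background alone places every cut edge in a large phase. To state this, we need one piece of notation. If the dimension of an edge $e$ is not in $A_k$, let $e^k$ be the common restriction of its endpoints to $A_k$. Let $e[y]$ be the edge obtained by replacing $e^k$ with $y\in\{0,1\}^{A_k}$.

**Lemma 18.** *Let $\chi$ be spread. Let $e$ be a cut $a$-edge over the frame edge $\{b,b\ominus i\}$, and let $k$ satisfy $\lambda_k(b)\ne\lambda_k(b\ominus i)$. Let $Y\subseteq\{0,1\}^{A_k}$ be the set of vertices reachable from $e^k$ along cut edges with dimensions in $D=D(\lambda_k(b),\lambda_k(b\ominus i))$.*

*Then $|Y|\ge2^\delta$. In every $O\in\mathcal C_\chi$, all edges $e[y]$ with $y\in Y$ are in the phase of $e$.*

*Proof.* The bound on $|Y|$ follows from Fact 5.

The ends of $e[y]$ project either to $b$ and $b\ominus i$, or to $b\ominus k$ and $b\ominus i\ominus k$. In both cases, their labels in dimension $k$ are $\lambda_k(b)$ and $\lambda_k(b\ominus i)$.

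Let $\{y,y\ominus c\}$ be a cut edge with $c\in D$. The $c$-edges at the two ends of $e[y]$ then lie in $W(c,\lambda_k(b))$ and $W(c,\lambda_k(b\ominus i))$. These walls have opposite directions. By the square rule, $e[y]$ and $e[y\ominus c]$ are in direct phase. ∎

### 3.5 Walls Lie in Single Phases

**Lemma 19.** *Let $\chi$ be spread, and let $O$ be uniformly random in $\mathcal C_\chi$. With probability at least $1-2^{-n}$, every wall is contained in one phase of $O$.*

*Proof.* Fix $a\in A_i$ and a frame edge $\{b,b\ominus i\}$. We first show that all cut $a$-edges over this frame edge are very likely to be in one phase. We consider two kinds of pairs $e,e'$ of such edges.

1. The edges are neighbors, $e'=e\ominus c$, and both $c$-edges between them are free.
2. The edges agree outside $A_i$. Inside $A_i$, they are the $a$-edges at $z\ominus c$ and $z\ominus c'$, where $z,c,c'$ are fixed as in Lemma 13(c).

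These pairs connect all cut $a$-edges over the frame edge. By Lemma 13(a), pairs of the first kind let us change any block $j\ne i$ within $f_j^{-1}(b_j)$. By Lemma 13(b), they let us change block $i$ among the cut $a$-edges of one type. A pair of the second kind joins the two types.

Consider one such pair. The two edges differ within a single block $A_j$. By (L2), there is a $k\notin\{i,j\}$ with $\lambda_k(b)\ne\lambda_k(b\ominus i)$. Lemma 18 gives the same set $Y$ for $e$ and $e'$, and $Y$ does not depend on $O$. It therefore suffices to find one $y\in Y$ such that $e[y]$ and $e'[y]$ are in phase. Changing block $k$ does not affect which edges with dimensions in the other blocks are cut.

*Pairs of the first kind.* Let $g_y$ and $g'_y$ be the two $c$-edges between $e[y]$ and $e'[y]$. These edges are free, and they are all distinct as $y$ ranges over $Y$. If $g_y$ and $g'_y$ have opposite directions, the square rule puts $e[y]$ and $e'[y]$ in direct phase.

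Reveal the directions of all $g'_y$, and then those of the $g_y$ one at a time. By Lemma 16 with $C=\{c\}$, each $y$ succeeds with probability at least $1/K$, whatever was revealed before.

*Pairs of the second kind.* Let $v_y$ be the vertex that equals $z$ on $A_i$, equals $y$ on $A_k$, and agrees with $e$ elsewhere. Let $g_y$ be the $c$-edge at $v_y$, and let $g'_y$ be the $c'$-edge at $v_y\ominus a$. The pattern in Lemma 13(c) has the following consequences.

- The edges $g_y$, $g'_y$ and $\{v_y,v_y\ominus a\}$ are free.
- The $c'$-edges at both ends of $g_y$ are cut.
- The $c$-edges at both ends of $g'_y$ are cut.

Suppose that both $g_y$ and $g'_y$ are deviant. The vertices $v_y$ and $v_y\ominus a$ have the same projection. The $c$-edge at $v_y\ominus a$ and the $c'$-edge at $v_y$ are cut, hence not deviant. So $u(v_y)$ and $u(v_y\ominus a)$ differ in both entries $c$ and $c'$. By the square rule, both $e[y]$ and $e'[y]$ are in direct phase with $\{v_y,v_y\ominus a\}$.

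Lemma 16 applies to each $g_y$ and each $g'_y$ with $C=\{c,c'\}$. Revealing these edges one at a time, each $y$ succeeds with probability at least $1/K^2$, whatever was revealed before.

In both cases, $e$ and $e'$ fail to be in phase with probability at most
$$(1-K^{-2})^{|Y|}\le\exp(-2^\delta/K^2).$$
Over all $a$ and all frame edges, there are $O(n^22^n)$ pairs. Since $\delta=10^{-5}n$ and $K=2^{O(\log^2n)}$, the probability that any pair fails is less than $2^{-n}$. Assume from now on that none fails.

It remains to join different frame edges with the same label. By (L3), it is enough to treat two linked $i$-edges, with endpoints $b$ and $b'$ separated by $i$ only. Let $J$ be the set of coordinates other than $i$ in which $b$ and $b'$ differ. Then $\lambda_j(b)\ne\lambda_j(b')$ for all $j\in J$.

Choose a vertex $v$ with $\bar v=b$ whose $a$-edge is cut. Since $\chi$ is spread, for each $j\in J$ there is a $c_j\in D(\lambda_j(b),\lambda_j(b'))$ such that the $c_j$-edge at $v$ is cut. Put
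$$w=v\ominus a\ominus\{c_j:j\in J\}.$$
Then $\bar w=b'$, and the $a$-edge and all the $c_j$-edges at $w$ are cut. Hence
$$u(v)_{c_j}=\chi(c_j,\lambda_j(b))\ne\chi(c_j,\lambda_j(b'))=u(w)_{c_j}\qquad(j\in J).$$
Only $a$ can separate $v$ and $w$. So the cut $a$-edges at $v$ and $w$, which lie over the two linked frame edges, are in direct phase. ∎

### 3.6 Small Changes

**Lemma 20.** *Let $\chi$ be spread and $O\in\mathcal C_\chi$. If a USO $O'$ differs from $O$ on a cut edge, then it differs from $O$ on more than $2^{\gamma n}$ edges.*

*Proof.* Call an edge *changed* if its directions in $O$ and $O'$ differ.

First suppose that some vertex $v$ has $m\ge\delta/4$ changed cut edges with dimensions in one block $A_k$. Let $J$ be the set of these dimensions, and let $\Phi$ be the face through $v$ that they span. All vertices of $\Phi$ have the same label in frame dimension $k$, so they have the same background directions on $J$.

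In $O'$, the vertex $v$ differs from this background in all $m$ dimensions. In $O$, each vertex of $\Phi$ differs from it in at most $\tau$ dimensions. By Observation 9, the box $B_J(v)$ of $O'$ therefore meets the boxes in $O$ of at least $2^{m-\tau}$ vertices of $\Phi$.

Each of these vertices has a changed edge. This is clear for $v$ itself. For the others it holds because the boxes in $O'$ are pairwise disjoint. So at least $2^{\delta/4-\tau-1}>2^{\gamma n}$ edges are changed.

Now suppose that there is no such vertex. Let $e$ be any changed cut $a$-edge, lying over $\{b,b\ominus i\}$, and choose $k$ as in (L2). Since $\chi$ is spread, there are at least $\delta$ dimensions $c\in A_k$ for which the $c$-edges at the ends of $e$ are cut and have opposite directions in $O$.

For at least $\delta/2$ of these dimensions, neither $c$-edge is changed. For each such $c$, the square rule puts $e$ and $e\ominus c$ in direct phase in both $O$ and $O'$. So $e\ominus c$ is also a changed cut $a$-edge. By Fact 5, applied to the neighbor relation on $a$-edges, at least $2^{\delta/2}>2^{\gamma n}$ edges are changed. ∎

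### 3.7 Proof of the Lower Bound

*Proof of Proposition 10.* Let $\mathcal E$ consist of the USOs in $\mathcal C$ whose background is not spread, or in which some wall is not contained in one phase. All sets $\mathcal C_\chi$ have the same size. So Lemmas 17 and 19 give
$$|\mathcal E|\le(2^{-n/36}+2^{-n})|\mathcal C|\le2^{-n/37}|\mathcal C|.$$

Let $O\in\mathcal C\setminus\mathcal E$. A union of phases of $O$ contains each wall either entirely or not at all. If flipping it gives a USO, every wall is still oriented uniformly, so this USO is in $\mathcal C$. If flipping at most $2^{\gamma n}$ edges gives a USO, then no wall changes, by Lemma 20.

It remains to bound $|\mathcal C|$. By (F3), there are a cut edge $e$ and a dimension $c$ such that the neighbor $e\ominus c$ is free. For an edge $g$, let $d_O(g)$ be the Hamming distance between the direction vectors at its ends. Lemma 15(a) gives
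$$d_O(e\ominus c)\le2\tau\qquad\text{for all }O\in\mathcal C.$$
If the background of $O$ is spread, then (L2) and Lemma 15(a) also give
$$d_O(e)\ge\delta-2\tau>2\tau.$$

Reflecting the cube in dimension $c$ is a bijection of $\Omega$ that exchanges the values $d_O(e)$ and $d_O(e\ominus c)$. So the reflection of $\mathcal C$ contains no member of $\mathcal C$ with a spread background. By Lemma 17,
$$|\mathcal C|+(1-2^{-n/36})|\mathcal C|\le|\Omega|,$$
and hence $|\mathcal C|\le0.51|\Omega|$. ∎

*Proof of Theorem 1.* We use the usual bottleneck argument [6]. Start the chain from the uniform distribution on $\mathcal C$. The uniform distribution on $\Omega$ is stationary, so at all times each state has probability at most $1/|\mathcal C|$.

By Proposition 10, the chain can leave $\mathcal C$ only from a state in $\mathcal E$. The probability that it leaves within $T\le2^{n/40}$ steps is therefore at most
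$$T\,|\mathcal E|/|\mathcal C|\le2^{n/40-n/37}=o(1).$$
The set $\mathcal C$ has stationary probability at most $0.51$. So the total variation distance from uniform after $T$ steps is at least $0.49-o(1)>1/4$. By convexity, the same holds for some single starting state. ∎

## 4 Computing Phases in Nearly Linear Time

Our algorithm replaces comparisons of vertex pairs by tests of polynomial identities. Such identities have been used in proof complexity to reason about partitions of the Boolean cube into subcubes [4].

Fix a finite field $\mathbb F$ and variables $x_{j,0},x_{j,1}$ for $j\in[n]$. The indicator function of the box $B_J(v)$ is the multilinear polynomial
$$m_J(v)=\prod_{j\in J}\bigl(v_j\,x_{j,u(v)_j}+(1-v_j)(1-x_{j,u(v)_j})\bigr).$$
A multilinear polynomial is zero exactly when it vanishes at all Boolean points. A nonzero polynomial of degree at most $n$ vanishes at a random point over $\mathbb F$ with probability at most $n/|\mathbb F|$ [11].

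Let $O$ be a USO, $S$ a set of $i$-edges, and $\Phi$ a face spanning $i$. A *crossing pair* consists of two $i$-edges in direct phase, exactly one of which is in $S$. We call $S$ *closed in $\Phi$* if $\Phi$ contains no crossing pair.

**Lemma 21.** *Let $J$ be the set of dimensions of $\Phi$ other than $i$. Write $e_0$ and $e_1$ for the endpoints of an $i$-edge $e$ with $i$-th coordinates $0$ and $1$. Then $S$ is closed in $\Phi$ if and only if*
$$\sum_{e\in S,\ e\subseteq\Phi}\bigl(m_J(e_0)-m_J(e_1)\bigr)=0.$$

*Proof.* Let $e$ range over all $i$-edges of $\Phi$. By Observation 9, the boxes $B_J(e_0)$ form a partition, and so do the boxes $B_J(e_1)$. The boxes $B_J(e_0)$ and $B_J(e'_1)$ meet exactly when $e_0$ and $e'_1$ are separated by $i$ only. Hence $S$ is closed in $\Phi$ exactly when its boxes in the two partitions have the same union. The sum is the difference of the indicator functions of these two unions. ∎

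So closedness can be tested with $O(n|S|)$ operations. We now use this test to find a crossing pair. The passage to a minimal face follows the proof in [2] that phases are connected.

**Lemma 22.** *Suppose that all tests are answered correctly. Then with $O(n)$ tests and $O(n^2|S|)$ operations in total, we can either find a crossing pair or conclude that $S$ is a union of phases.*

*Proof.* Start with $\Phi=Q_n$. If $S$ is closed in $\Phi$, it is a union of phases.

Otherwise, go through the dimensions $j\ne i$ once. For each $j$, test the two $j$-facets of the current face $\Phi$. If $S$ is not closed in one of them, replace $\Phi$ by that facet.

The final face contains a crossing pair. None of its facets does, because closedness passes to subfaces. The two edges of the pair are therefore antipodal in $\Phi$. We find them by comparing each edge of $S$ in $\Phi$ with its antipodal edge, at a cost of $O(n)$ per comparison. ∎

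*Proof of Theorem 2.* An orientation is a USO exactly when $\sum_vm_{[n]}(v)=1$. If it is a USO, this identity follows from Observation 9. Conversely, the identity implies that the boxes cover every point. Their sizes sum to the total number of points, so they form a partition. Testing the identity takes $O(n2^n)$ operations.

To compute the $i$-phases, we merge classes as in Borůvka's algorithm. Start with the partition of the $i$-edges into singletons. In each round, apply Lemma 22 to every class, and then merge classes along the pairs found.

Every class stays inside one phase. In a phase that still consists of several classes, each class is merged with another, so their number at least halves. After $n$ rounds, the classes are the phases.

One round takes $O(n^22^n)$ operations, so all dimensions together take $O(n^42^n)$. There are $O(n^32^n)$ tests, and each uses a fresh random point. A sufficiently large field of order $2^{O(n)}$ makes the total error probability at most $2^{-n}$. ∎

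## 5 The Flip Graph Is Hamiltonian

By Lemma 6, two distinct USOs are adjacent in the flip graph exactly when all edges on which they differ have the same dimension.

*Proof of Theorem 3.* For $n=1$ the flip graph is a single edge. Let $n\ge2$, and assume that the flip graph in dimension $n-1$ has a Hamiltonian path. The number of its vertices is even, since flipping all $1$-edges is an involution without fixed points.

The Cartesian product of this path with itself is a grid with even side lengths. It therefore has a Hamiltonian cycle, of even length, through all pairs $(X,Y)$ of $(n-1)$-dimensional USOs.

Let $\Omega(X,Y)$ be the set of $n$-dimensional USOs with lower $n$-facet $X$ and upper $n$-facet $Y$. These sets partition the flip graph into cliques. By Lemma 4, each clique contains the orientation with all $n$-edges pointing up and the one with all $n$-edges pointing down.

Consecutive pairs on the cycle differ in one facet and in one dimension. So their "up" orientations are adjacent, and so are their "down" orientations. Follow the cycle and traverse the cliques completely, alternately from "up" to "down" and from "down" to "up". The cycle has even length, so this walk closes up to a Hamiltonian cycle. ∎

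## 6 Conclusion

The phase flip chain does not mix in a number of steps polynomial in the dimension. Adding matching flips or arbitrary changes to at most $2^{\gamma n}$ edges does not help. A chain with uniform stationary distribution that mixes in $2^{o(n)}$ steps must sometimes flip exponentially many edges that do not form a union of phases.

We do not know a singly exponential upper bound. Our construction cannot give a lower bound beyond $2^{O(n)}$, because a random background fails to be spread with probability at least $2^{-n}$. It remains to decide whether the mixing time is $2^{\Theta(n)}$. By Theorem 2, this would give an approximately uniform sampler running in time polynomial in the size of its output. It is also open whether the chain is slow when started at a USO in which all edges of each dimension point the same way, and whether Theorem 2 can be derandomized.
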